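\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}

\title{Hemispherical Anisotropy from the Standard Star Product
in Noncommutative Space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the standard star product, with no form factor, can produce a
dipole modulation of the cosmic microwave background from fluctuations which
are Gaussian and statistically homogeneous. The imaginary dipolar power
spectrum proposed earlier for this purpose is inadmissible for a single field,
but it is allowed as the cross spectrum of adiabatic and isocurvature modes.
We derive it from a two-field action, which we solve to all orders in the
noncommutativity parameter. We obtain a sharp bound on the resulting
modulation and evaluate its amplitude in closed form at large angles.
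\end{abstract}

\section{Introduction}

Quantum gravity suggests that the coordinates of space-time may fail to
commute at very short distances \cite{Doplicher1994}. The simplest
possibility is
\begin{equation}
[\hat{x}^{\mu},\hat{x}^{\nu}]=i\Theta^{\mu\nu}\,,\label{eq:noncom}
\end{equation}
with constant $\Theta^{\mu\nu}$. Inflation can stretch the effects of this
relation to observable scales
\cite{Chu2001,Lizzi2002,Brandenberger2002,Akofor2008,Akofor2009}. Since
$\theta^{i}=\Theta^{0i}$ singles out a direction, it is natural to ask whether
it can account for the hemispherical anisotropy of the cosmic microwave
background (CMB) \cite{Eriksen2004}. This anisotropy is usually described by
the dipole modulation of an isotropic field \cite{Gordon2005},
\begin{equation}
\Delta T(\hat{n})=(1+A\,\hat{\lambda}\cdot\hat{n})\,
\Delta T_{\rm iso}(\hat{n})\,.\label{eq:modulation}
\end{equation}
The data give $A=0.072\pm0.022$ for $l\leq64$ \cite{Hoftuft2009} and much
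smaller values at higher multipoles \cite{Hanson2009}. The signal persists in
recent analyses, although its significance is modest
\cite{Planck2018VII,Sanyal2026}.

The symmetrized spectrum of Refs. \cite{Akofor2008,Akofor2009} is even in
$\vec{k}$ and gives no modulation. Refs. \cite{Koivisto2011,Jain2015}
introduced prescriptions which retain an imaginary term odd in $\vec{k}$.
Kothari, Rath and Jain \cite{Kothari2015} obtained such a term, proportional
to $iH^{3}\Theta^{0i}k_{i}/k^{5}$, by inserting a form factor into the star
product of fields at separated points. They worked at first order in $\Theta$,
chose the form factor to match the scale dependence fitted in
\cite{Kothari2016}, and left open whether the spectrum follows from an
underlying theory. Deformations of field theory in de Sitter space have also
been constructed rigorously, and their single-field correlator computed at
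first order \cite{Frob2020}.

There is, however, an obstacle which no form factor can remove. Let $q_{A}$ be
real, statistically homogeneous random fields, with
$\langle q_{A}(\vec{k})q_{B}^{*}(\vec{k}')\rangle
=(2\pi)^{3}\delta^{3}(\vec{k}-\vec{k}')P_{AB}(\vec{k})$. Then the matrix $P$
obeys
\begin{equation}
P(\vec{k})=P(\vec{k})^{\dagger}=P(-\vec{k})^{*}\,,\qquad
P(\vec{k})\geq0\,.\label{eq:conditions}
\end{equation}
For a single field this makes the spectrum real and even, as is well known
\cite{Pullen2007}. We shall see that an imaginary dipole in a single-field
spectrum leads to a CMB covariance which is not Hermitian. The established
models of Eq. \ref{eq:modulation} avoid the obstacle by making the statistics
depend on position. They do so through a very long mode
\cite{Erickcek2008,Erickcek2009,Assadullahi2014}, non-Gaussian mode coupling
\cite{Adhikari2016} or, most recently, a quasiperiodic medium \cite{Soda2026}.

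In the present paper we use the fact that Eq. \ref{eq:conditions} does allow an
imaginary odd term in the \emph{off-diagonal} elements of $P$. This freedom is
familiar for two populations of galaxies \cite{McDonald2009}, and Ref.
\cite{Dai2016} suggested using it to search for a preferred direction in
large scale structure. In the CMB the closest result we know is that of Ref.
\cite{Bartolo2014}. There scalar-tensor and chiral tensor spectra correlate $l$
with $l\pm1$, but the anisotropy is quadrupolar and is not a dipole modulation.
We show that two scalar modes give a true dipole, and that noncommutativity
generates the required cross spectrum.

As in \cite{Akofor2008,Kothari2015}, we impose Eq. \ref{eq:noncom} on cosmic
time and the comoving coordinates of a de Sitter background, $a=e^{Ht}$. We use
only the standard associative product,
\begin{equation}
f\star g=f\,\exp\left(\frac{i}{2}\overleftarrow{\partial}_{\mu}
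\Theta^{\mu\nu}\overrightarrow{\partial}_{\nu}\right)g\,.\label{eq:star}
\end{equation}
Our model consists of two real scalar fields with the action
\begin{equation}
I=\frac{1}{2}\int d^{4}x\,\Big\{a^{3}\star\big(\dot{\phi}\star\dot{\phi}
+\dot{\sigma}\star\dot{\sigma}\big)
-a\star\big(c^{2}\partial_{i}\phi\star\partial_{i}\phi
+\partial_{i}\sigma\star\partial_{i}\sigma+\kappa^{2}\sigma\star\sigma
+iM^{2}[\phi,\sigma]_{\star}\big)\Big\}\,.\label{eq:action}
\end{equation}
Here $0<c\leq1$ is the sound speed of $\phi$, and $\kappa$ and $M$ are positive
constants. The last two terms correspond to squared masses which redshift as
$a^{-2}$. They arise from quartic couplings to $\psi\star\psi$, if $\psi$ is a
homogeneous conformally coupled field following the solution $\psi\propto1/a$.
The commutator $i[\phi,\sigma]_{\star}=i(\phi\star\sigma-\sigma\star\phi)$ is
real. It vanishes for $\Theta=0$ and integrates to zero if its coefficient is
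constant. Hence it contributes only through the combined effect of
noncommutativity and expansion.

We identify the curvature perturbation and the dark matter isocurvature
perturbation at the start of the radiation era as
\begin{equation}
\zeta=N_{1}\phi\,,\qquad S=N_{2}\sigma\,,\label{eq:identify}
\end{equation}
with positive constants $N_{1}$ and $N_{2}$. This is the case, at linear order,
if $\phi$ acts as a curvaton and $\sigma$ sets the dark matter abundance. As in
the earlier work, the evolution after inflation is taken to be commutative.
Below we first compute the spectrum exactly. We then derive the temperature
correlations for arbitrary transfer functions, and finally evaluate them at
large angles.

\subsection{Power spectrum in de Sitter background}

On spatial plane waves Eq. \ref{eq:star} acts by shifting the time arguments,
\begin{equation}
\big(f(t)e^{i\vec{k}\cdot\vec{x}}\big)\star
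\big(g(t)e^{i\vec{q}\cdot\vec{x}}\big)
=f\big(t-\tfrac{1}{2}\vec{\theta}\cdot\vec{q}\big)\,
g\big(t+\tfrac{1}{2}\vec{\theta}\cdot\vec{k}\big)\,
e^{-\frac{i}{2}\Theta^{ij}k_{i}q_{j}}\,
e^{i(\vec{k}+\vec{q})\cdot\vec{x}}\,.\label{eq:shift}
\end{equation}
This formula defines the product to all orders. In the action the integral over
$\vec{x}$ sets $\vec{q}=-\vec{k}$. The phase then drops out and both fields are
evaluated at $t+\vec{\theta}\cdot\vec{k}/2$. Changing the time variable, we
find for real $f$ and $g$
\begin{equation}
\int d^{4}x\;a^{n}\star f\star g=\int\frac{dt\,d^{3}k}{(2\pi)^{3}}\,
a^{n}e^{-n\xi}f_{\vec{k}}(t)\,g_{\vec{k}}^{*}(t)\,,\qquad
\xi=\tfrac{1}{2}H\,\vec{\theta}\cdot\vec{k}\,.\label{eq:weight}
\end{equation}
Such shifts of the background coefficients are known from single-field models
\cite{Brandenberger2002,Schenkel2012}. For $f=g$ only the even part of
$e^{-n\xi}$ survives the integral over $\vec{k}$, whereas the commutator
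selects the odd part. With $\Phi=(\phi_{\vec{k}},\sigma_{\vec{k}})^{T}$ the
action therefore becomes
\begin{equation}
I=\frac{1}{2}\int\frac{dt\,d^{3}k}{(2\pi)^{3}}
\left[a^{3}\cosh3\xi\;\dot{\Phi}^{\dagger}\dot{\Phi}
-a\cosh\xi\;\Phi^{\dagger}K\Phi\right],\qquad
K=\begin{pmatrix}c^{2}k^{2} & iM^{2}\tanh\xi\\
-iM^{2}\tanh\xi & k^{2}+\kappa^{2}\end{pmatrix}.\label{eq:modeaction}
\end{equation}
No expansion has been made. The equations of motion are of second order in
time, and the kinetic term is positive.

It is convenient to define
\begin{equation}
r=\frac{ck}{\sqrt{k^{2}+\kappa^{2}}}\,,\qquad
y=\frac{M^{2}\tanh\xi}{ck\sqrt{k^{2}+\kappa^{2}}}\,,\qquad
y_{0}=\frac{M^{2}H|\vec{\theta}|}{2c\kappa}\,,\qquad\mbox{so that}\qquad
K=(k^{2}+\kappa^{2})\begin{pmatrix}r^{2} & iry\\-iry & 1\end{pmatrix}.
\end{equation}
Since $|\tanh\xi|\leq|\xi|$, we have $|y|\leq y_{0}$. We assume $y_{0}<1$. The
matrix $K$ is then positive definite for every $\vec{k}\neq0$, and no mode is
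unstable.

The matrix $K$ does not depend on time and satisfies
$K(-\vec{k})=K(\vec{k})^{*}$. Let $\lambda_{\pm}$ be its eigenvalues, and choose
orthonormal eigenvectors with $e_{\pm}(-\vec{k})=e_{\pm}(\vec{k})^{*}$. Each
eigencomponent behaves as a massless field in de Sitter space, with
normalization $\cosh3\xi$ and with $k^{2}$ replaced by
$\omega_{\pm}^{2}=\lambda_{\pm}\cosh\xi/\cosh3\xi$. Canonical quantization in
the Bunch-Davies vacuum gives
\begin{equation}
\Phi=\sum_{j=\pm}e_{j}(\vec{k})\left[v_{j}\,a_{j}(\vec{k})
+v_{j}^{*}\,a_{j}^{\dagger}(-\vec{k})\right],\qquad
v_{j}=\frac{H(1+i\omega_{j}\eta)\,e^{-i\omega_{j}\eta}}
{\sqrt{2\omega_{j}^{3}\cosh3\xi}}\,,
\end{equation}
where $\eta=-1/(aH)$. The spectrum is $\sum_{j}|v_{j}|^{2}e_{j}e_{j}^{\dagger}$.
Using $\cosh3\xi=\cosh^{3}\xi\,(1+3\tanh^{2}\xi)$, we obtain in the limit
$\eta\rightarrow0$
\begin{equation}
P^{\Phi}(\vec{k})=\frac{H^{2}}{2}\sqrt{1+3\tanh^{2}\xi}\;K^{-3/2}\,.
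\label{eq:exact}
\end{equation}
This satisfies all the conditions in Eq. \ref{eq:conditions}. It also does not
depend on whether the ordinary product or the star product is used in the
correlator. By Eq. \ref{eq:shift} the latter replaces $|v_{j}(t)|^{2}$ by
$|v_{j}(t+\vec{\theta}\cdot\vec{k}/2)|^{2}$, which has the same late time limit.

To make Eq. \ref{eq:exact} explicit, let $T={\rm tr}\,K$ and $s=\sqrt{\det K}$.
Acting on each eigenvector one checks that
\begin{equation}
K^{-3/2}=\frac{(T+s)(T-K)-s^{2}}{s^{3}\sqrt{T+2s}}\,.
\end{equation}
With $w=\sqrt{1-y^{2}}$ and $u=1+rw+r^{2}$ this gives
\begin{equation}
P^{\Phi}(\vec{k})=\frac{H^{2}}{2c^{3}k^{3}}\,
\frac{\sqrt{1+3\tanh^{2}\xi}}{w^{3}\sqrt{u+rw}}
\begin{pmatrix}u-r^{2}w^{2} & -iryu\\ iryu & r^{2}(u-w^{2})\end{pmatrix}.
\label{eq:explicit}
\end{equation}
The diagonal elements are even in $\vec{k}$, while the cross spectrum is
imaginary and odd. The matrix $k^{3}P^{\Phi}$ is bounded for all $\vec{k}$, so
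the solution does not grow exponentially when $|\xi|$ is large.

We next take $\vec{\theta}$ small enough that $|\xi|\ll1$ on all observed
scales. For $k\gg\kappa$ we have $r\rightarrow c$ and $w\rightarrow1$, and Eq.
\ref{eq:explicit} yields
\begin{equation}
P_{\phi\sigma}(\vec{k})=-i\,\frac{1+c+c^{2}}{4c^{3}(1+c)}\,
\frac{M^{2}H^{3}\Theta^{0i}k_{i}}{k^{5}}\,.\label{eq:dipole}
\end{equation}
This has precisely the form sought in \cite{Kothari2015}. Here it is a cross
spectrum, and its coefficient is fixed by the couplings in the action. Let
$\vartheta$ be the angle between $\vec{k}$ and $\vec{\theta}$. In terms of
$\zeta$ and $S$ the result is
\begin{equation}
P_{\zeta\zeta}=\frac{N_{1}^{2}H^{2}}{2c^{3}k^{3}}\,,\qquad
P_{SS}=\beta P_{\zeta\zeta}\,,\qquad
P_{\zeta S}=-i\,\frac{k_{1}}{k}\cos\vartheta\;P_{\zeta\zeta}\,,
\label{eq:asymptotic}
\end{equation}
where
\begin{equation}
\beta=\frac{c^{3}N_{2}^{2}}{N_{1}^{2}}\,,\qquad
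k_{1}=\frac{1+c+c^{2}}{1+c}\sqrt{\frac{\beta}{c}}\;y_{0}\,\kappa\,.
\label{eq:k1}
\end{equation}
The terms omitted from Eq. \ref{eq:asymptotic}, including all the even
anisotropies, are of order $\xi^{2}$, $\kappa^{2}/k^{2}$ or $k_{1}^{2}/k^{2}$
relative to $P_{\zeta\zeta}$.

The case $c\ll1$ is of special interest. For all $k$ with $|\xi|\ll1$, Eq.
\ref{eq:explicit} is then equivalent to
\begin{equation}
S=i\varepsilon(k)\cos\vartheta\;\zeta+S_{u}\,,\qquad
\varepsilon(k)=\frac{k_{1}k}{k^{2}+\kappa^{2}}\,,\label{eq:slaved}
\end{equation}
where $S_{u}$ is uncorrelated with $\zeta$. The spectrum of $S_{u}$ is
$\det P/P_{\zeta\zeta}=\beta\,(rw/c)^{3}P_{\zeta\zeta}\leq\beta P_{\zeta\zeta}$
at leading order in $c$. By Eq. \ref{eq:k1}, $\beta$ vanishes as
$c\rightarrow0$ at fixed $k_{1}$, $\kappa$ and $y_{0}$. A small sound speed thus
permits a sizable dipole with little uncorrelated isocurvature power.

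\subsection{Temperature correlations}

In this section we consider any homogeneous spectrum. The background is
isotropic, so the harmonic coefficients of the temperature are
\begin{equation}
a_{lm}=4\pi i^{l}\int\frac{d^{3}k}{(2\pi)^{3}}\,Y_{lm}^{*}(\hat{k})
\sum_{A}\Delta_{l}^{A}(k)\,q_{A}(\vec{k})\,,
\end{equation}
with real transfer functions $\Delta_{l}^{A}$. Writing
$\mathcal{P}=k^{3}P/2\pi^{2}$, we have
\begin{equation}
\langle a_{lm}a_{l'm'}^{*}\rangle=4\pi i^{l-l'}\int\frac{dk}{k}\int d\Omega\;
Y_{lm}^{*}Y_{l'm'}\sum_{A,B}\Delta_{l}^{A}\Delta_{l'}^{B}\,
\mathcal{P}_{AB}(\vec{k})\,.\label{eq:covariance}
\end{equation}
For odd $l+l'$ only the odd part of $\mathcal{P}$ contributes. By Eq.
\ref{eq:conditions} this part is $i\,{\rm Im}\,\mathcal{P}_{AB}$, which is
antisymmetric in $A$ and $B$. Hence all these correlations vanish for a single
mode, and also for several modes whose transfer functions differ only by
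$l$-independent factors.

Suppose that one nevertheless inserts a term $if(k)\cos\vartheta$, with real
$f$, into a single-field spectrum, as in
\cite{Koivisto2011,Jain2015,Kothari2015,Kothari2016}. Then
$\langle a_{lm}a_{l+1,m}^{*}\rangle$ is indeed real. But the factor $i^{l-l'}$
gives $\langle a_{l+1,m}a_{lm}^{*}\rangle$ the opposite sign. For any ensemble
of maps the two must be complex conjugates, so this is not a possible
covariance.

We next extract the modulation amplitude, taking $\hat{\lambda}$ along the polar
axis. At first order in $A$, Eq. \ref{eq:modulation} implies
\begin{equation}
\langle a_{lm}a_{l+1,m}^{*}\rangle=A\,(C_{l}+C_{l+1})\,b_{lm}\,,\qquad
b_{lm}=\int d\Omega\,Y_{lm}^{*}\cos\vartheta\,Y_{l+1,m}
=\sqrt{\frac{(l+1)^{2}-m^{2}}{(2l+1)(2l+3)}}\,.\label{eq:target}
\end{equation}
Since $\sum_{m}b_{lm}^{2}=(l+1)/3$, the dipole amplitude of a general
covariance is
\begin{equation}
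A_{l}=\frac{3}{(l+1)(C_{l}+C_{l+1})}\sum_{m}b_{lm}
\langle a_{lm}a_{l+1,m}^{*}\rangle\,,
\end{equation}
where $C_{l}$ is the average of $\langle|a_{lm}|^{2}\rangle$ over $m$. The
integral form of $b_{lm}$, the addition theorem and the Legendre integral
$\int_{-1}^{1}xP_{l}P_{l+1}\,dx=2(l+1)/[(2l+1)(2l+3)]$ give
\begin{equation}
\sum_{m}b_{lm}Y_{lm}^{*}(\hat{k})Y_{l+1,m}(\hat{k})
=\frac{l+1}{4\pi}\cos\vartheta\,.
\end{equation}
For the two modes $\zeta$ and $S$ we therefore obtain
\begin{equation}
A_{l}=\frac{12\pi}{C_{l}+C_{l+1}}\int\frac{dk}{k}\;
\overline{\cos\vartheta\,{\rm Im}\,\mathcal{P}_{\zeta S}}\;W_{l}(k)\,,\qquad
W_{l}=\Delta_{l}^{\zeta}\Delta_{l+1}^{S}-\Delta_{l}^{S}\Delta_{l+1}^{\zeta}\,,
\label{eq:Al}
\end{equation}
where the bar denotes the average over directions of $\vec{k}$. This formula is
exact in linear theory. If ${\rm Im}\,\mathcal{P}_{\zeta S}$ is proportional to
$\cos\vartheta$, as in Eq. \ref{eq:asymptotic}, then Eq. \ref{eq:covariance}
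reproduces Eq. \ref{eq:target} for every $m$, with $A$ replaced by $A_{l}$. All
other correlations with odd $l+l'$ then vanish. The reversal of sign in
$i^{l-l'}$ is now compensated by the antisymmetry of $W_{l}$.

We can also determine the largest modulation that such a spectrum can produce.
Let $\mathcal{P}_{\zeta\zeta}$ be isotropic. We may assume
$\overline{{\rm Re}\,\mathcal{P}_{\zeta S}}=0$. Otherwise we replace $S$ by
$S-b(k)\zeta$ and $\Delta^{\zeta}$ by $\Delta^{\zeta}+b\Delta^{S}$ with a
suitable real $b$, which changes neither $W_{l}$ nor
${\rm Im}\,\mathcal{P}_{\zeta S}$. Define
$D_{A}^{2}=(\Delta_{l}^{A})^{2}+(\Delta_{l+1}^{A})^{2}$. Then
\begin{equation}
C_{l}+C_{l+1}=\Sigma_{\zeta}+\Sigma_{S}\,,\qquad
\Sigma_{A}=4\pi\int\frac{dk}{k}\,\overline{\mathcal{P}_{AA}}\,D_{A}^{2}\,,
\end{equation}
and $\alpha_{l}=\Sigma_{S}/(\Sigma_{\zeta}+\Sigma_{S})$ is the isocurvature
fraction of the temperature power. Positivity requires
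$|\mathcal{P}_{\zeta S}|^{2}\leq\mathcal{P}_{\zeta\zeta}\mathcal{P}_{SS}$. The
Schwarz inequality in the angles then gives
\begin{equation}
\big|\,\overline{\cos\vartheta\,{\rm Im}\,\mathcal{P}_{\zeta S}}\,\big|
\leq\sqrt{\mathcal{P}_{\zeta\zeta}\,\overline{\mathcal{P}_{SS}}/3}\,.
\end{equation}
Inserting this into Eq. \ref{eq:Al} and applying the Schwarz inequality in $k$,
we find
\begin{equation}
|A_{l}|\leq\rho_{l}\sqrt{3\alpha_{l}(1-\alpha_{l})}\,,\qquad
\rho_{l}^{2}=\frac{4\pi}{\Sigma_{\zeta}}\int\frac{dk}{k}\,
\mathcal{P}_{\zeta\zeta}\,\frac{W_{l}^{2}}{D_{S}^{2}}\leq1\,.\label{eq:bound}
\end{equation}
The last inequality follows from $|W_{l}|\leq D_{\zeta}D_{S}$.

For any given $l$ and transfer functions, the first inequality becomes an
equality when $S=i\varepsilon(k)\cos\vartheta\,\zeta$ with
$\varepsilon\propto W_{l}/D_{S}^{2}$. The bound is therefore sharp. By Eq.
\ref{eq:slaved}, our model attains this optimal angular dependence for
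$c\ll y_{0}^{2}\ll1$, although its dependence on $k$ need not be optimal. The
value $A_{l}=0.07$ requires $\alpha_{l}>1.6\times10^{-3}$. The requirement is
mild because the effect is an interference and scales as $\sqrt{\alpha_{l}}$.
If instead the isocurvature power itself is modulated \cite{Erickcek2009}, the
effect scales as $\alpha_{l}$.

\subsection{Dipole modulation at large angles}

It remains to show that $W_{l}$ does not vanish. In the Sachs-Wolfe
approximation both transfer functions are proportional to $j_{l}$, so we must
go one order further in $k$. We consider a flat Universe containing dark matter
and a radiation fluid, with sudden decoupling. We neglect baryon inertia,
neutrino anisotropic stress and dark energy. Let $\tau$ be the conformal time
after inflation and $\tau_{0}$ its present value. Then
\begin{equation}
Y\equiv\rho_{m}/\rho_{r}=\chi^{2}+2\chi\,,\qquad\chi=\tau/\tau_{c}\,,\qquad
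\tau_{c}=\tau_{\rm eq}/(\sqrt{2}-1)\simeq270\ {\rm Mpc}\,,
\end{equation}
where $\tau_{\rm eq}$ is the time of matter-radiation equality.

Up to corrections of order $k^{2}$, the density contrasts in Newtonian gauge
are $\delta_{r}=4(\zeta+\Psi)$ and $\delta_{m}=3(\zeta+\Psi)+S$, where $\Psi$ is
the gravitational potential. The energy constraint becomes
\begin{equation}
2(1+Y)\left(\Psi+Y\frac{d\Psi}{dY}\right)+(4+3Y)(\zeta+\Psi)+YS=0\,.
\end{equation}
Its regular solution is well known \cite{Kodama1987,Hu1995} and may be verified
by substitution,
\begin{equation}
\Psi=-\frac{3\zeta+S}{5}-\frac{\zeta-3S}{15}\,
\frac{2(\chi+4)}{(\chi+2)^{3}}\,.\label{eq:Psi}
\end{equation}
The effective temperature $U=\delta_{r}/4+\Psi=\zeta+2\Psi$ tends at late times
to $U_{\infty}=-(\zeta+2S)/5$. The Euler equation gives the photon velocity at
the decoupling time $\tau_{*}$ as $V=k\int_{0}^{\tau_{*}}U\,d\tau$. Adding the
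Sachs-Wolfe, Doppler and integrated Sachs-Wolfe terms, we have
\begin{equation}
\Delta_{l}^{\zeta}\zeta+\Delta_{l}^{S}S=U(\tau_{*})\,j_{l}(x-k\tau_{*})
+V\,j_{l}'(x-k\tau_{*})
+\int_{\tau_{*}}^{\tau_{0}}d\tau\,\frac{dU}{d\tau}\,j_{l}(x-k\tau)\,,
\end{equation}
where $x=k\tau_{0}$. We expand to first order in $k\tau_{c}$ at fixed $x$, with
$\tau_{*}\sim\tau_{c}\ll\tau_{0}$. After an integration by parts $\tau_{*}$
drops out, and the right hand side becomes
\begin{equation}
U_{\infty}\,j_{l}(x)+k\,j_{l}'(x)\int_{0}^{\infty}(U-U_{\infty})\,d\tau\,.
\end{equation}
The function $2(\chi+4)/(\chi+2)^{3}$ integrates to $3/2$. Hence the last
integral equals $-(\zeta-3S)\tau_{c}/5$, and
\begin{equation}
\Delta_{l}^{\zeta}=-\frac{1}{5}\left[j_{l}+k\tau_{c}\,j_{l}'\right],\qquad
\Delta_{l}^{S}=-\frac{2}{5}\left[j_{l}-\frac{3}{2}k\tau_{c}\,j_{l}'\right].
\label{eq:transfer}
\end{equation}
This displays the origin of the effect. The two modes are effectively seen on
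spheres whose radii differ by $5\tau_{c}/2$. In position space their
correlation is odd in the separation. It therefore adds power on one side of
the sky and removes it on the other.

From Eq. \ref{eq:transfer} we obtain
\begin{equation}
W_{l}=-\frac{k\tau_{c}}{5}\,g_{l}(x)\,,\qquad
g_{l}=j_{l}\,j_{l+1}'-j_{l}'\,j_{l+1}\,.
\end{equation}
The recurrence relations and the differential equation of the spherical Bessel
functions give, respectively,
\begin{equation}
g_{l}=j_{l}^{2}+j_{l+1}^{2}-\frac{2(l+1)}{x}\,j_{l}\,j_{l+1}\,,\qquad
(x^{2}g_{l})'=2(l+1)\,j_{l}\,j_{l+1}\,.\label{eq:identities}
\end{equation}
The first identity shows that $g_{l}>0$ for $x>l+1$, since $j_{l}$ and $j_{l+1}$
have no common positive zero. The second shows the same for $0<x\leq l+1$, where
both functions are positive. Furthermore, Eq. \ref{eq:explicit} implies
$\cos\vartheta\,{\rm Im}\,\mathcal{P}_{\zeta S}\leq0$. The integrand in Eq.
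\ref{eq:Al} is thus positive. At this order $A_{l}>0$ for every $l$ and for all
allowed parameters, with the excess power in the direction of $\vec{\theta}$.

Multipole $l$ receives its main contribution from $k\sim l/\tau_{0}$. For
$\max(\kappa,k_{1})\,\tau_{0}\ll l\ll\tau_{0}/\tau_{c}$ we may therefore use
both Eq. \ref{eq:asymptotic} and Eq. \ref{eq:transfer}. With the standard
integral $\int_{0}^{\infty}j_{l}^{2}\,dx/x=1/[2l(l+1)]\equiv Q_{l}$, they give
\begin{equation}
C_{l}=\frac{4\pi}{25}(1+4\beta)\,\mathcal{P}_{\zeta\zeta}\,Q_{l}\,,\qquad
A_{l}\,(C_{l}+C_{l+1})=\frac{4\pi}{5}\,k_{1}\tau_{c}\,
\mathcal{P}_{\zeta\zeta}\,J_{l}\,,\qquad
J_{l}=\int_{0}^{\infty}\frac{dx}{x}\,g_{l}(x)\,.
\end{equation}
Integrating by parts and using the second identity in Eq. \ref{eq:identities},
we find $J_{l}=(l+1)\int_{0}^{\infty}j_{l}\,j_{l+1}\,dx/x^{2}$. The boundary
terms vanish for $l\geq1$. The first identity then reads
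$J_{l}=Q_{l}+Q_{l+1}-2J_{l}$, so that $J_{l}=(Q_{l}+Q_{l+1})/3$. The dependence
on $l$ cancels and we obtain
\begin{equation}
A_{l}=\frac{5}{3}\,\frac{k_{1}\tau_{c}}{1+4\beta}\,.\label{eq:amplitude}
\end{equation}
In this range the model reproduces the correlations of Eq. \ref{eq:target} with
a single constant amplitude.

At higher multipoles the signal must decay. The transfer functions are
negligible for $k$ appreciably below $l/\tau_{0}$. Eqs. \ref{eq:asymptotic} and
\ref{eq:Al}, together with $|W_{l}|\leq D_{\zeta}D_{S}$, then give the estimate
\begin{equation}
|A_{l}|\lesssim\frac{k_{1}\tau_{0}}{l}\,
\sqrt{\frac{\alpha_{l}(1-\alpha_{l})}{\beta}}\,.
\end{equation}
The square root is about $2$ at large angles for small $\beta$. It decreases in
the region of the acoustic peaks, where the dark matter isocurvature mode is
suppressed.

As an illustration, take $c=0.02$, $y_{0}=0.5$, $\beta=0.02$ and
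$\kappa=3.3\times10^{-4}\,{\rm Mpc}^{-1}$. This value of $\beta$ lies below the
limit of about $0.04$ on an uncorrelated, scale invariant isocurvature mode
\cite{Planck2018X}. We find $k_{1}\simeq1.65\times10^{-4}\,{\rm Mpc}^{-1}$, and
Eq. \ref{eq:amplitude} gives $A\simeq0.07$. The couplings enter through the
product $M^{2}H|\vec{\theta}|$, so the condition $|\xi|\ll1$ can be met
independently. With $\tau_{0}\simeq1.4\times10^{4}$ Mpc the range of validity is
$5\ll l\ll50$, which is narrow. The example therefore shows only that the
observed order of magnitude is within reach. We have not made a fit to the
data. That would require numerical transfer functions in Eq.
\ref{eq:covariance}, together with the full spectrum in Eq. \ref{eq:explicit}.

\section{Conclusion}

We have derived an imaginary dipolar power spectrum from an action built with
the standard star product. The solution holds to all orders in
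$\Theta^{\mu\nu}$, defines a positive covariance and needs no special rule for
multiplying fields at different points. It contains the $k^{-4}$ dipole of
\cite{Kothari2015} as an adiabatic-isocurvature cross spectrum. A second mode is
necessary, since a single homogeneous scalar mode gives no correlation between
$l$ and $l+1$. The modulation is given by Eq. \ref{eq:Al}, obeys the sharp bound
in Eq. \ref{eq:bound}, and reduces to Eq. \ref{eq:amplitude} at large angles.

The fluctuations are Gaussian and their statistics are the same at every point.
There is no modulating long mode, and no spatial gradient in the matter power
spectrum of the kind constrained by quasar counts \cite{Hirata2009}. The
polarization signal follows from Eq. \ref{eq:covariance} with no further
parameters and offers a test of the model. The action itself remains an
effective description on a fixed background, and we have not derived it from
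quantum gravity. Within this setting, noncommutative space-time can
consistently generate a hemispherical anisotropy in a homogeneous Universe.

\begin{thebibliography}{99}

\bibitem{Doplicher1994} S. Doplicher, K. Fredenhagen and J. E. Roberts,
Phys. Lett. B \textbf{331}, 39 (1994).

\bibitem{Chu2001} C. S. Chu, B. R. Greene and G. Shiu,
Mod. Phys. Lett. A \textbf{16}, 2231 (2001).

\bibitem{Lizzi2002} F. Lizzi, G. Mangano, G. Miele and M. Peloso,
JHEP \textbf{0206}, 049 (2002).

\bibitem{Brandenberger2002} R. Brandenberger and P. M. Ho,
Phys. Rev. D \textbf{66}, 023517 (2002).

\bibitem{Akofor2008} E. Akofor, A. P. Balachandran, S. G. Jo, A. Joseph and
B. A. Qureshi, JHEP \textbf{0805}, 092 (2008).

\bibitem{Akofor2009} E. Akofor, A. P. Balachandran, A. Joseph, L. Pekowsky and
B. A. Qureshi, Phys. Rev. D \textbf{79}, 063004 (2009).

\bibitem{Eriksen2004} H. K. Eriksen et al.,
Astrophys. J. \textbf{605}, 14 (2004).

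\bibitem{Gordon2005} C. Gordon, W. Hu, D. Huterer and T. Crawford,
Phys. Rev. D \textbf{72}, 103002 (2005).

\bibitem{Hoftuft2009} J. Hoftuft et al., Astrophys. J. \textbf{699}, 985 (2009).

\bibitem{Hanson2009} D. Hanson and A. Lewis,
Phys. Rev. D \textbf{80}, 063004 (2009).

\bibitem{Planck2018VII} Planck Collaboration,
Astron. Astrophys. \textbf{641}, A7 (2020).

\bibitem{Sanyal2026} S. Sanyal, P. K. Aluri and A. Shafieloo, arXiv:2601.13830.

\bibitem{Koivisto2011} T. S. Koivisto and D. F. Mota,
JHEP \textbf{1102}, 061 (2011).

\bibitem{Jain2015} P. Jain and P. K. Rath,
Eur. Phys. J. C \textbf{75}, 113 (2015).

\bibitem{Kothari2015} R. Kothari, P. K. Rath and P. Jain,
\emph{Cosmological Power Spectrum in Noncommutative Space-time},
arXiv:1503.03859.

\bibitem{Kothari2016} R. Kothari, S. Ghosh, P. K. Rath, G. Kashyap and P. Jain,
arXiv:1503.08997.

\bibitem{Frob2020} M. B. Fr\"ob and A. Much, arXiv:2012.11313.

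\bibitem{Pullen2007} A. R. Pullen and M. Kamionkowski,
Phys. Rev. D \textbf{76}, 103529 (2007).

\bibitem{Erickcek2008} A. L. Erickcek, M. Kamionkowski and S. M. Carroll,
Phys. Rev. D \textbf{78}, 123520 (2008).

\bibitem{Erickcek2009} A. L. Erickcek, C. M. Hirata and M. Kamionkowski,
Phys. Rev. D \textbf{80}, 083507 (2009).

\bibitem{Assadullahi2014} H. Assadullahi, H. Firouzjahi, M. H. Namjoo and
D. Wands, arXiv:1410.8036.

\bibitem{Adhikari2016} S. Adhikari, S. Shandera and A. L. Erickcek,
Phys. Rev. D \textbf{93}, 023524 (2016).

\bibitem{Soda2026} J. Soda, arXiv:2609.02142.

\bibitem{McDonald2009} P. McDonald, JCAP \textbf{0911}, 026 (2009).

\bibitem{Dai2016} L. Dai, M. Kamionkowski, E. D. Kovetz, A. Raccanelli and
M. Shiraishi, Phys. Rev. D \textbf{93}, 023507 (2016).

\bibitem{Bartolo2014} N. Bartolo, S. Matarrese, M. Peloso and M. Shiraishi,
arXiv:1411.2521.

\bibitem{Schenkel2012} A. Schenkel, arXiv:1210.1115.

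\bibitem{Kodama1987} H. Kodama and M. Sasaki,
Int. J. Mod. Phys. A \textbf{2}, 491 (1987).

\bibitem{Hu1995} W. Hu and N. Sugiyama, Phys. Rev. D \textbf{51}, 2599 (1995).

\bibitem{Planck2018X} Planck Collaboration,
Astron. Astrophys. \textbf{641}, A10 (2020).

\bibitem{Hirata2009} C. M. Hirata, JCAP \textbf{0909}, 011 (2009).

\end{thebibliography}

\end{document}
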